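\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\mathfrak}
\newcommand{\zar}{\overline}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Homogeneous spaces with solvable fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every solvmanifold is known to be a vector bundle over a compact solvmanifold. We determine the bundles that are needed: a manifold is a solvmanifold if and only if it is the total space of a sum of real line bundles over a compact solvmanifold, each with a first Stiefel--Whitney class that lifts to integral cohomology. We also show that the vector bundle theorem does not depend on the solvability of the transitive group. A homogeneous space of an arbitrary Lie group is a vector bundle over a closed manifold whenever its fundamental group has no nonabelian free subgroup.
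\end{abstract}

\maketitle

\section{Introduction}

Mostow \cite{Mostow54} proved that a compact solvmanifold is determined up to diffeomorphism by its fundamental group, and that every solvmanifold is finitely covered by the product of a compact one and a Euclidean space. His conjecture that every solvmanifold is a vector bundle over a compact solvmanifold was proved by Auslander and Tolimieri \cite{AT} (see also \cite{Mostow71}). This leaves the problem of deciding which vector bundles occur. Auslander and Szczarba \cite{AS} solved it for bundles over tori. We solve it for every base, and we extend the theorem of Auslander and Tolimieri to homogeneous spaces of Lie groups that need not be solvable.

\begin{defn}
A \emph{homogeneous manifold} is a manifold of the form $G/H$, where $G$ is a connected Lie group and $H$ is a closed subgroup. It is a \emph{solvmanifold} if $G$ can be chosen to be solvable. Neither $G/H$ nor $H$ is assumed to be compact, and $H$ need not be discrete.
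\end{defn}

\begin{defn}
For a connected manifold $B$ and $a \in H^1(B;\Z) = \Hom(\pi_1 B,\Z)$, let $L_a$ be the flat real line bundle over $B$ with holonomy $\gamma \mapsto (-1)^{a(\gamma)}$. Thus $L_a$ is the pullback of the M\"obius band by a map $B \to S^1$ that represents~$a$.
\end{defn}

\begin{thm} \label{classif}
A manifold is a solvmanifold if and only if it is diffeomorphic to the total space of
$$L_{a_1} \oplus \cdots \oplus L_{a_k} \longrightarrow B$$
for some compact solvmanifold $B$, some $k \ge 0$, and some $a_1,\dots,a_k \in H^1(B;\Z)$.
\end{thm}

The base is determined by the fundamental group, so the theorem gives a finite list of the solvmanifolds with a given fundamental group and dimension.

\begin{cor} \label{list}
Let $\Gamma$ be the fundamental group of a solvmanifold, and let $b$ be its first Betti number.
\begin{enumerate}
\item \label{list-finite} In each dimension there are at most $2^{2^b-1}$ diffeomorphism types of solvmanifolds with fundamental group~$\Gamma$.
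\item \label{list-cover} Each of them has a regular cover with deck group $(\Z/2)^b$ that is the product of a compact solvmanifold and a Euclidean space.
\item \label{list-equal} Let $E \to B$ and $E' \to B'$ be two bundles as in Theorem~\ref{classif}, of the same rank~$k$. If $k \le 2$ or $k > \dim B$, then their total spaces are diffeomorphic if and only if $E \cong f^*E'$ for some diffeomorphism $f \colon B \to B'$.
\end{enumerate}
\end{cor}

For $3 \le k \le \dim B$ we do not determine all the coincidences in this list. Already for $k=2$, the Stiefel--Whitney classes do not separate its members (see Example~\ref{heis}).

Mostow \cite{Mostow62} and Karpelevich proved that a homogeneous manifold with finite fundamental group is a vector bundle over a closed manifold. The next theorem applies both to their spaces and to solvmanifolds.

\begin{thm} \label{soul}
Let $M$ be a homogeneous manifold whose fundamental group has no nonabelian free subgroup. Then $\pi_1 M$ is virtually polycyclic, and $M$ is diffeomorphic to the total space of a vector bundle over a closed manifold.
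\end{thm}

\begin{rem}
The hypothesis cannot be omitted. If $\Lambda$ is a Schottky subgroup of rank two in $\SL_2(\R)$, then $\SL_2(\R)/\Lambda$ has the homotopy type of $S^1 \times (S^1 \vee S^1)$, which does not satisfy Poincar\'e duality. Nor does the theorem reduce to the two earlier cases: $M$ can be aspherical without having the homotopy type of a solvmanifold (see Example~\ref{weyl}).
\end{rem}

Compact homogeneous spaces with solvable fundamental group were studied by Gorbatsevich \cite{Gorb}, and Mostow \cite{Mostow05} described general homogeneous spaces by iterated fibrations. We have not found Theorem~\ref{classif} (for nonabelian fundamental groups) or Theorem~\ref{soul} in the literature.

Both proofs start by adjoining a compact torus $T$ of automorphisms to~$G$, a device that is familiar from the splitting theory of solvable groups \cite{AT}. We show that in $G \rtimes T$ the isotropy group is cocompact in a subgroup with finitely many components. This is a syndetic hull in the sense of Fried and Goldman \cite{FG} and Witte \cite{Witte95}, except that we allow it to be disconnected. Its component group is the source of the M\"obius bundles.

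\section{Preliminaries}

\begin{defn}
The identity component of a Lie group $L$, in the manifold topology, is denoted~$L^\circ$. We call $L$ \emph{virtually connected} if $L/L^\circ$ is finite. For $X \subset \GL_n(\R)$, we write $\zar X$ for the Zariski closure of $X$ in $\GL_n(\R)$. Zariski-closed subgroups are virtually connected. A \emph{torus} is a compact, connected, abelian Lie group.
\end{defn}

We use the standard theory of maximal compact subgroups \cite[Ch.~XV]{Hochschild}. In a virtually connected group $L$, every compact subgroup is conjugate into a given maximal compact subgroup~$K$, the space $K\backslash L$ is contractible, and $K$ maps onto a maximal compact subgroup of any quotient of $L$ by a closed, connected, normal subgroup. If $L$ is connected, then its maximal tori are conjugate, and the fundamental group of each of them maps onto $\pi_1 L$.

\begin{thm}[Mostow \cite{Mostow62}] \label{fibering}
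Let $S$ be a closed, virtually connected subgroup of a connected Lie group~$L$. Let $C \subset K$ be maximal compact subgroups of $S$ and~$L$, respectively. Then there are a real representation $V$ of $C$ and a $K$-equivariant diffeomorphism $K \times_C V \to L/S$ that takes $[e,0]$ to~$eS$. \qed
\end{thm}

\begin{defn}
An \emph{infra-solvmanifold} is a closed manifold that is the quotient of a simply connected, solvable Lie group $U$ by a free, properly discontinuous group of affine transformations whose automorphism parts lie in a compact subgroup of $\Aut U$.
\end{defn}

\begin{thm}[Baues {\cite[\S1]{Baues}}] \label{rigid}
Every isomorphism between the fundamental groups of two infra-solvmanifolds is induced by a diffeomorphism. \qed
\end{thm}

\begin{thm}[{\cite[Ch.~IV]{Raghunathan}, \cite[\S\S1--2]{Baues}}] \label{alg-hull}
Let $\Gamma$ be a torsion-free polycyclic group of Hirsch length~$h$.
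\begin{enumerate}
\item \label{hull-bound} In any linear representation in characteristic zero, the unipotent radical of the Zariski closure of the image of $\Gamma$ has dimension at most~$h$.
\item $\Gamma$ is a Zariski-dense subgroup of a real algebraic group $D \ltimes U$, where $D$ is reductive and $U$ is unipotent of dimension~$h$, such that $U$ contains every nilpotent normal subgroup of~$\Gamma$.
\item Write $\gamma = d_\gamma u_\gamma$ with $d_\gamma \in D$ and $u_\gamma \in U$. Then
$u \cdot \gamma = d_\gamma^{-1} u \, d_\gamma \, u_\gamma$
defines a free, properly discontinuous, cocompact right action of $\Gamma$ on~$U$. \qed
\end{enumerate}
\end{thm}

The following consequence is well known. We prove it by taking the Zariski closure of a graph, as in \cite{Witte97}.

\begin{lem} \label{extend}
In the notation of Theorem~\ref{alg-hull}, for every homomorphism $a \colon \Gamma \to \R^b$ there is a $D$-invariant continuous homomorphism $p \colon U \to \R^b$ with $p(u_\gamma) = a(\gamma)$ for all $\gamma \in \Gamma$.
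\end{lem}

\begin{proof}
Regard $\R^b$ as a unipotent group, and let $X \subset (D \ltimes U) \times \R^b$ be the Zariski closure of the graph of~$a$. As a morphism of algebraic groups, the projection $X \to D \ltimes U$ is onto, so it maps the unipotent radical of $X$ onto~$U$. Its kernel is a unipotent normal subgroup of~$X$, and has dimension zero by Theorem~\ref{alg-hull}(\ref{hull-bound}). The kernel is therefore trivial, and $X$ is the graph of an algebraic homomorphism $D \ltimes U \to \R^b$. This homomorphism is trivial on the reductive group~$D$. Let $p$ be its restriction to~$U$.
\end{proof}

The next lemma is an analogue of \cite[Lem.~5.6]{Witte95} for groups that need not be solvable.

\begin{lem} \label{preimage}
Let $L$ be a connected Lie group with Lie algebra~$\Lie l$. Assume that $\Ad$ maps some torus $T \subset L$ isomorphically onto a maximal torus of $A = (\zar{\Ad L})^\circ$. Then $\Ad^{-1}(J)$ is virtually connected for every Zariski-closed subgroup $J$ of $\GL(\Lie l)$.
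\end{lem}

\begin{proof}
A linear Lie algebra and its algebraic hull have the same derived algebra, and this derived algebra is algebraic. Hence $[A,A]$ is a closed subgroup of $A$ that lies in $\Ad L$. The torus $\Ad T$ maps onto the maximal compact subgroup of $A/[A,A]$, so $A/([A,A]\Ad T)$ is a vector group. The image of $\Ad L$ in it is a linear subspace. It follows that $\Ad L$ is closed and normal in~$A$, and that $A/\Ad L$ is a vector group.

A continuous homomorphism from a connected Lie group to a vector group has simply connected image, hence connected kernel. Applying this to $(J \cap A)^\circ \to A/\Ad L$, we see that $J \cap \Ad L$ is virtually connected.

Finally, $\Ad T$ is a maximal torus of $\Ad L$, so the composite
$$\pi_1 T \to \pi_1 L \to \pi_1(\Ad L)$$
is onto. By the homotopy exact sequence, the kernel of $\Ad$ is connected. So $\Ad^{-1}(J)$ is an extension of a virtually connected group by a connected one.
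\end{proof}

The existence statement in the following lemma is a case of \cite[Prop.~5.9]{Witte95}. We give a proof because we also need the invariance.

\begin{lem} \label{dense-hull}
Let $\Gamma$ be a discrete subgroup of a connected, solvable Lie group~$R$, with $\Ad R \subset \zar{\Ad \Gamma}$. Then $\Gamma$ is polycyclic, and it is cocompact in a closed, connected subgroup $Q$ of $R$ that is invariant under every automorphism of $R$ that preserves~$\Gamma$.
\end{lem}

\begin{proof}
Replacing $R$ by its universal cover and $\Gamma$ by its inverse image, we may assume $R$ is simply connected. Then $N = [R,R]$ is closed, simply connected, and nilpotent. By a theorem of Malcev \cite[Ch.~II]{Raghunathan}, the discrete group $[\Gamma,\Gamma]$ is cocompact in the smallest closed, connected subgroup $N_1$ of $N$ that contains it. The Lie algebra of $N_1$ is invariant under $\Ad\Gamma$, hence under $\Ad R$, so $N_1$ is normal in~$R$.

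We claim that $N_1 = N$. Let $R_1 = R/N_1$, and let $\Gamma_1$ be the image of $\Gamma$ in~$R_1$. The group $\Gamma_1$ is abelian and $\Ad R_1 \subset \zar{\Ad\Gamma_1}$. So $\Ad R_1$ is abelian, and the simply connected group $R_1$ is nilpotent. For $\gamma \in \Gamma_1$, the vector $\log\gamma$ is fixed by $\Ad\Gamma_1$, hence by $\Ad R_1$. Thus $\Gamma_1$ is central. Using density once more, we find that $\Ad R_1$ is trivial, which proves the claim.

Consequently $\Gamma \cap N$ is cocompact in~$N$. Therefore $\Gamma N$ is closed, and $\Gamma N/N$ is a discrete subgroup of the vector group $R/N$. In particular, $\Gamma$ is polycyclic. Let $Q$ be the inverse image in $R$ of the linear span of $\Gamma N/N$. It has all the required properties.
\end{proof}

\section{Proofs of the theorems}

Let $M = G/H$ be a homogeneous manifold. We may assume $G$ is simply connected, so that $\pi_1 M \cong H/H^\circ$ and $\Aut G = \Aut \Lie g$. Fix a maximal torus $T$ of $(\zar{\Ad G})^\circ \subset \Aut G$, and put
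$$L = G \rtimes T .$$
Since $G$ is normal in $L$ and $L = TG$, every conjugate $T'$ of $T$ acts freely on $L/H$, and
\begin{equation} \label{double}
M \cong T' \backslash L / H .
\end{equation}

\begin{prop} \label{hull}
If $H/H^\circ$ has no nonabelian free subgroup, then it is virtually polycyclic, and there is a closed, virtually connected subgroup $S$ of $L$ such that $H \subset S$, the space $S/H$ is compact, and $H^\circ$ is normal in~$S$.
\end{prop}

\begin{proof}
We first check the hypothesis of Lemma~\ref{preimage}. The group $\zar{\Ad L}$ preserves~$\Lie g$, acts trivially on $\Lie l/\Lie g$, and restricts on $\Lie g$ to a subgroup of $\zar{\Ad G}$. The kernel of this restriction is unipotent. So every torus in $\zar{\Ad L}$ embeds in $(\zar{\Ad G})^\circ$, and has dimension at most $\dim T$. Since $T$ acts faithfully on~$\Lie g$, it is mapped isomorphically by $\Ad_L$ onto a maximal torus.

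Therefore
$$P = \Ad_L^{-1}\bigl(\zar{\Ad_L H}\bigr)$$
is a closed, virtually connected subgroup of $L$ that contains~$H$. The Lie algebra $\Lie h$ is invariant under $\zar{\Ad_L H}$, so $H^\circ$ is normal in~$P$. Put $P_1 = P/H^\circ$. Then $\Gamma = H/H^\circ$ is a discrete subgroup of~$P_1$. Passing to the subquotient $\Lie p/\Lie h$ of~$\Lie l$, we obtain $\Ad P_1 \subset \zar{\Ad\Gamma}$.

By the Tits alternative \cite{Tits}, $\Ad\Gamma$ is virtually solvable. Hence so is its Zariski closure, and $R = P_1^\circ$ is solvable. The group $\Gamma_0 = \Gamma \cap R$ has finite index in~$\Gamma$, so $\zar{\Ad\Gamma_0}$ contains the connected group $\Ad R$. By Lemma~\ref{dense-hull}, $\Gamma_0$ is polycyclic, and is cocompact in a closed, connected subgroup $Q$ of $R$ that is normalized by~$\Gamma$. Thus $\Gamma Q$ is a group, it is a finite union of cosets of~$Q$, and $\Gamma Q/\Gamma$ is compact. Let $S$ be the inverse image of $\Gamma Q$ in~$P$.
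\end{proof}

\begin{proof}[Proof of Theorem~\ref{soul}]
Let $S$ be as in Proposition~\ref{hull}, and apply Theorem~\ref{fibering} to identify $L/S$ with $K \times_C V$. The natural map $L/H \to L/S$ is a $K$-equivariant fiber bundle with compact fiber $S/H$. Let $Y \subset L/H$ be the inverse image of the slice $V = \{[e,v] : v \in V\}$, so $L/H = K \times_C Y$.

The map $Y \to V$ is a proper, $C$-equivariant submersion. Choose a $C$-invariant Riemannian metric on~$Y$, and lift the rays of $V$ orthogonally to the fibers. This gives a $C$-equivariant diffeomorphism $V \times S/H \to Y$. Hence there is a $K$-equivariant diffeomorphism
\begin{equation} \label{model}
L/H \cong K \times_C (V \times S/H).
\end{equation}
The right side is a $K$-equivariant vector bundle over the closed manifold $K \times_C (S/H)$.

Some conjugate $T'$ of $T$ lies in~$K$. It acts freely on \eqref{model} by vector bundle automorphisms, so the quotient is a vector bundle over the closed manifold $T'\backslash\bigl(K \times_C (S/H)\bigr)$. By \eqref{double}, this quotient is~$M$.
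\end{proof}

When $G$ is solvable, the bundle can be identified.

\begin{prop} \label{flat}
Let $M$ be a solvmanifold, and $\Gamma = \pi_1 M$.
\begin{enumerate}
\item \label{flat-group} $\Gamma$ is torsion free and polycyclic, and it has a nilpotent normal subgroup with free abelian quotient.
\item \label{flat-bundle} $M$ is diffeomorphic to the total space of a bundle $L_{a_1} \oplus \cdots \oplus L_{a_k}$ over an infra-solvmanifold.
\end{enumerate}
In particular, every compact solvmanifold is an infra-solvmanifold.
\end{prop}

\begin{proof}
(\ref{flat-group}) This is classical \cite{Mostow54,Wang}. The groups $G$ and $H^\circ$ are contractible, so $M$ is aspherical and $\Gamma$ is torsion free. It is solvable, hence polycyclic by Proposition~\ref{hull}. Put $N = [G,G]$. The image of $H \cap N$ in $\Gamma$ is nilpotent and normal, and the quotient of $\Gamma$ by it embeds in the vector group $G/NH^\circ$.

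(\ref{flat-bundle}) Keep the notation of the preceding proof. The group $G$ has no nontrivial compact subgroup, so $T$ is a maximal compact subgroup of~$L$, and $K = T'$. Thus $C$ is abelian, it acts freely on $S/H$, and \eqref{model} gives
\begin{equation} \label{solv-model}
M \cong C \backslash (V \times S/H).
\end{equation}

We construct a retraction of $S$ onto~$C$. The projection $\pi \colon L \to T$ is trivial on $H$ and injective on~$C$. Because $S/H$ is compact, $Z = \pi(S)$ is compact. Because $S = CS^\circ$, the quotient $Z/\pi(C)$ is connected. Write it as $\R^m/\Lambda$, where $\Lambda$ is a lattice. The homomorphism $S \to \R^m/\Lambda$ is trivial on~$C$, and the inclusion $C \to S$ is a homotopy equivalence. So this homomorphism lifts to a continuous homomorphism $q \colon S \to \R^m$ that is trivial on~$C$. Note that $q(H) \subset \Lambda$, and hence $q(H^\circ) = 0$. Choose a continuous homomorphism $\sigma \colon \R^m \to Z$ that lifts the covering $\R^m \to Z/\pi(C)$, and define $r \colon S \to C$ by
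$$\pi\bigl(r(s)\bigr) = \pi(s)\,\sigma\bigl(q(s)\bigr)^{-1}.$$
Then $r$ is a homomorphism, it is the identity on~$C$, and it is trivial on~$H^\circ$. Moreover,
\begin{equation} \label{factor}
r|_H \text{ factors through } q \colon H \to \Lambda \cong \Z^m .
\end{equation}

The kernel of $r$ is diffeomorphic to $C\backslash S$, so it is contractible. Therefore $U = (\ker r)/H^\circ$ is a simply connected, solvable Lie group, and $S/H^\circ = C \ltimes U$. Write each $\gamma \in \Gamma$ as $c_\gamma u_\gamma$, with $c_\gamma = r(\gamma)$ and $u_\gamma \in U$. Then \eqref{solv-model} identifies $M$ with the quotient of $V \times U$ by the action
$$(v,u) \cdot \gamma = \bigl(c_\gamma^{-1} v,\; c_\gamma^{-1} u \, c_\gamma \, u_\gamma\bigr).$$
The action on $U$ is free, because $C$ acts freely on $S/H$. It is properly discontinuous and cocompact, because $C$ and $S/H$ are compact. So $B = U/\Gamma$ is an infra-solvmanifold, and $M$ is a flat vector bundle over $B$ with holonomy in~$C$.

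Since $C$ is compact and abelian, $V$ is a sum of real lines, on which $C$ acts by signs, and complex lines, on which it acts by unitary characters. By \eqref{factor}, the holonomy of each summand factors through~$\Z^m$. A unitary character of $\Z^m$ can be deformed to the trivial character, so each complex summand gives the trivial bundle $L_0 \oplus L_0$. A sign character of $\Z^m$ lifts to a homomorphism to~$\Z$, so each real summand gives a bundle of the form~$L_a$.
\end{proof}

We turn to the converse. For $k = 0$, the following is a theorem of H.-C.~Wang \cite{Wang}. The idea of enlarging a nilpotent group until some given automorphisms lie on flows also comes from the classical proofs of that theorem.

\begin{prop} \label{realize}
Let $\Gamma$ be as in Proposition~\ref{flat}(\ref{flat-group}), and let $B_\Gamma = U/\Gamma$ be the closed manifold given by Theorem~\ref{alg-hull}. For all $k \ge 0$ and $a_1,\dots,a_k \in \Hom(\Gamma,\Z)$, the total space of $L_{a_1} \oplus \cdots \oplus L_{a_k} \to B_\Gamma$ is a solvmanifold.
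\end{prop}

\begin{proof}
Let $a \colon \Gamma \to \Z^b$ be the map onto the largest torsion-free abelian quotient of~$\Gamma$. Its kernel is nilpotent, so it lies in~$U$. Hence $d_\gamma$ depends only on $a(\gamma)$. By Zariski density the reductive group $D$ is abelian, so it consists of semisimple elements. Each $a_i$ also factors through~$a$.

Put $W = U \times \R^k$, and define $\alpha \colon \Z^b \to \Aut W$ by
$$\alpha\bigl(a(\gamma)\bigr)(u, v_1,\dots,v_k) = \bigl(d_\gamma u \, d_\gamma^{-1},\, (-1)^{a_1(\gamma)} v_1, \dots, (-1)^{a_k(\gamma)} v_k\bigr).$$
The total space in question is $W/\Gamma$, where
\begin{equation} \label{action}
w \cdot \gamma = \alpha\bigl(a(\gamma)\bigr)^{-1}(w) \, u_\gamma .
\end{equation}
By Lemma~\ref{extend}, there is an $\alpha$-invariant homomorphism $p \colon W \to \R^b$, trivial on~$\R^k$, with $p(u_\gamma) = a(\gamma)$.

The action of $\Z^b$ on the Lie algebra $\Lie w$ of $W$ is semisimple, so $[\Lie w,\Lie w]$ has an invariant complement~$\Lie v$. Decompose $\Lie v_\C = \Lie v \otimes \C$ into joint eigenspaces for~$\Z^b$. Each eigencharacter $\Z^b \to \C^\times$ extends to a continuous character of~$\R^b$. We choose such extensions, taking the trivial extension of the trivial character. This gives a continuous homomorphism $\phi \colon \R^b \to \GL(\Lie v_\C)$ that extends the action of~$\Z^b$.

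Let $F$ be the simply connected Lie group whose Lie algebra is the free nilpotent real Lie algebra on the real vector space~$\Lie v_\C$, of class at least that of~$W$. Then $\phi$ induces an action of $\R^b$ on $F$ by automorphisms. The map $\operatorname{Re} \colon \Lie v_\C \to \Lie v$ induces a surjective homomorphism $\theta \colon F \to W$, which is equivariant for~$\Z^b$.

The homomorphism $p\theta \colon F \to \R^b$ is invariant under all of $\phi(\R^b)$. Indeed, it is given by a real-linear map on $\Lie v_\C$ that is invariant under~$\Z^b$. This map vanishes on each eigenspace with nontrivial eigencharacter, and $\phi$ is trivial on the remaining eigenspace.

Form $\R^b \ltimes F$, with multiplication
$(x,f)(y,g) = \bigl(x+y,\, \phi(y)^{-1}(f)\,g\bigr)$.
By the preceding paragraph,
$$G_1 = \{\, (p\theta(f), f) : f \in F \,\}$$
is a closed subgroup. It is solvable, and it is diffeomorphic to~$F$, hence connected.

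The map $\gamma \mapsto (a(\gamma),u_\gamma)$ embeds $\Gamma$ as a discrete subgroup of $\Z^b \ltimes_\alpha W$. Let $H_1$ be the inverse image of this subgroup under
$$\Z^b \ltimes F \to \Z^b \ltimes_\alpha W, \qquad (n,f) \mapsto (n,\theta(f)).$$
Then $H_1$ is closed, and $H_1/\ker\theta \cong \Gamma$. Since $p(u_\gamma) = a(\gamma)$, we have $H_1 \subset G_1$.

Under the identification of $G_1$ with~$F$, right multiplication by $(n,g) \in H_1$ is the map $f \mapsto \phi(n)^{-1}(f)\,g$. Therefore $\theta$ identifies $G_1/\ker\theta$ with~$W$, and carries the action of $H_1/\ker\theta$ to the action \eqref{action}. We conclude that $G_1/H_1 \cong W/\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classif}]
Let $\Gamma$ be the fundamental group of a solvmanifold. By Proposition~\ref{realize} with $k=0$, the manifold $B_\Gamma$ is a compact solvmanifold. It is therefore an infra-solvmanifold, by Proposition~\ref{flat}. By Theorem~\ref{rigid}, every infra-solvmanifold with fundamental group~$\Gamma$ is diffeomorphic to~$B_\Gamma$. This applies in particular to every compact solvmanifold with that fundamental group. Now Proposition~\ref{flat}(\ref{flat-bundle}) gives one implication of the theorem, and Proposition~\ref{realize} gives the other.
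\end{proof}

\begin{proof}[Proof of Corollary~\ref{list}]
(\ref{list-finite}) The bundle $L_a$ depends only on the class of $a$ modulo~$2$. Also, $L_a \oplus L_a$ is trivial, because it is a flat complex line bundle whose holonomy factors through~$\Z$. So a sum of given rank is determined by the set of nonzero elements of $H^1(B_\Gamma;\Z) \otimes \Z/2$ that occur in it an odd number of times.

(\ref{list-cover}) Every $L_a$ becomes trivial on the cover that corresponds to the kernel of $\Gamma \to \Z^b \to (\Z/2)^b$. A connected finite cover of a compact solvmanifold is a compact solvmanifold.

(\ref{list-equal}) Suppose $\Phi \colon E \to E'$ is a diffeomorphism. By Theorem~\ref{rigid} and asphericity, we may assume that $B' = B$ and that $\Phi$ commutes with the projections up to homotopy. Comparing tangent bundles shows that $E$ and $E'$ are stably isomorphic, hence isomorphic if $k > \dim B$.

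The maps $\Phi$ and $\Phi^{-1}$ are proper, so they induce mutually inverse homotopy equivalences between the two sphere bundles, commuting with the projections up to homotopy. Thus the sphere bundles are fiber homotopy equivalent. For $k \le 2$, the inclusion of $\mathrm O(k)$ in the monoid of self-homotopy equivalences of $S^{k-1}$ is a homotopy equivalence, so $E \cong E'$ in this case too. The reverse implication is clear.
\end{proof}

We finish with the two examples mentioned in the introduction.

\begin{eg} \label{heis}
Let $\Gamma$ be the integer Heisenberg group, with standard generators $\xi$ and~$\eta$. Let $B$ be the corresponding $3$-dimensional nilmanifold, and let $x,y$ be the dual basis of $H^1(B;\Z)$. Consider the $5$-dimensional solvmanifolds
$$M = L_x \oplus L_y \qquad\text{and}\qquad M' = L_{x+y} \oplus L_0 .$$
Since $B$ is parallelizable and $x \cup y = 0$, both have total Stiefel--Whitney class $1 + x + y$. We show that they are not homeomorphic.

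The manifold $M'$ has a factor~$\R$, so its identity map is homotopic to a map that misses any given compact set. If $M$ had this property, then its zero section would be homotopic to a map that misses the zero section, and the circle bundle of $L_x \opl L_y$ would have a section. The holonomy of this circle bundle would then lift to a homomorphism from $\Gamma$ to the isometry group of the universal cover $\R$ of the fiber. The lifts of the holonomies of $\xi$ and $\eta$ are distinct reflections, so they generate an infinite dihedral group. This is impossible, because $\Gamma$ is nilpotent.
\end{eg}

\begin{eg} \label{weyl}
Let
$$A = \begin{pmatrix} 2&1\\1&1 \end{pmatrix}, \qquad
J = \begin{pmatrix} 0&-1\\1&0 \end{pmatrix}, \qquad
H = \Z^2 \rtimes \langle A, J\rangle \subset G = \R^2 \rtimes \SL_2(\R).$$
Since $JAJ^{-1} = A^{-1}$, the discrete group $H$ is polycyclic. The universal cover of $G$ is contractible, so $M = G/H$ is aspherical. Its fundamental group is a central extension of $H$ by~$\Z$, so Theorem~\ref{soul} applies. On the other hand, $[H,H]$ contains $\Z^2 \rtimes \langle A^2\rangle$, which is not nilpotent. By Proposition~\ref{flat}(\ref{flat-group}), $M$ is not homotopy equivalent to any solvmanifold.
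\end{eg}

\begin{thebibliography}{99}

\bibitem{AS} L.~Auslander and R.~H.~Szczarba, Vector bundles over tori and noncompact solvmanifolds, \emph{Amer. J. Math.} \textbf{97} (1975), 260--281.

\bibitem{AT} L.~Auslander and R.~Tolimieri, Splitting theorems and the structure of solvmanifolds, \emph{Ann. of Math.} \textbf{92} (1970), 164--173.

\bibitem{Baues} O.~Baues, Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups, \emph{Topology} \textbf{43} (2004), 903--924.

\bibitem{FG} D.~Fried and W.~M.~Goldman, Three-dimensional affine crystallographic groups, \emph{Adv. in Math.} \textbf{47} (1983), 1--49.

\bibitem{Gorb} V.~V.~Gorbatsevich, On the topological structure of compact homogeneous spaces with soluble fundamental group, \emph{Russian Math. Surveys} \textbf{36}:2 (1981), 175--176.

\bibitem{Hochschild} G.~Hochschild, ``The Structure of Lie Groups,'' Holden-Day, San Francisco, 1965.

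\bibitem{Mostow54} G.~D.~Mostow, Factor spaces of solvable groups, \emph{Ann. of Math.} \textbf{60} (1954), 1--27.

\bibitem{Mostow62} G.~D.~Mostow, Covariant fiberings of Klein spaces, II, \emph{Amer. J. Math.} \textbf{84} (1962), 466--474.

\bibitem{Mostow71} G.~D.~Mostow, Some applications of representative functions to solvmanifolds, \emph{Amer. J. Math.} \textbf{93} (1971), 11--32.

\bibitem{Mostow05} G.~D.~Mostow, A structure theorem for homogeneous spaces, \emph{Geom. Dedicata} \textbf{114} (2005), 87--102.

\bibitem{Raghunathan} M.~S.~Raghunathan, ``Discrete Subgroups of Lie Groups,'' Springer, New York, 1972.

\bibitem{Tits} J.~Tits, Free subgroups in linear groups, \emph{J. Algebra} \textbf{20} (1972), 250--270.

\bibitem{Wang} H.-C.~Wang, Discrete subgroups of solvable Lie groups, I, \emph{Ann. of Math.} \textbf{64} (1956), 1--19.

\bibitem{Witte95} D.~Witte, Superrigidity of lattices in solvable Lie groups, \emph{Invent. Math.} \textbf{122} (1995), 147--193.

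\bibitem{Witte97} D.~Witte, Superrigid subgroups of solvable Lie groups, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 3433--3438.

\end{thebibliography}

\end{document}
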